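\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Fermionic ground states on the circle]{On the ground states of the
fermionic cubic Schr\"odinger equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 primary, 34L15, 81V74 secondary}

\begin{abstract}
We prove that for any number $n$ of particles, any coupling constant and any
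magnetic flux, the focusing cubic Schr\"odinger energy of $n$ orthonormal
functions on a circle has exactly one minimizer, up to symmetries. Its density
is constant up to an explicit threshold of the coupling. Above the threshold
it is an elliptic function with $n$ equally spaced peaks, so that the finite
system is an exact crystal. The crystal persists in the thermodynamic limit at
every density and is orbitally stable. We deduce the Hartree--Fock ground state
of the one-dimensional Fermi gas with attractive contact interaction. The proof
rests on a sum rule for Hill's operator, which shows that among potentials of
mean zero and given $L^2$ norm, a Lam\'e potential minimizes the sum of the
first $n$ eigenvalues.
\end{abstract}

\keywords{Crystallization, orthonormal functions, Hartree--Fock theory,
Peierls instability, Hill's operator, sum rule, orbital stability}

\maketitle
\tableofcontents

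\section{Introduction}\label{intro}

This paper is concerned with the fermionic cubic Schr\"odinger equation on a
circle of length $L>0$,
\begin{equation}\label{NLS}
i\partial_t u_j=-\partial_x^2u_j-2g\rho_u u_j\,,\qquad
\rho_u:=\sum_{k=1}^n|u_k|^2\,,\qquad 1\le j\le n\,.
\end{equation}
Here $n\ge1$ is the number of particles and $g>0$ the coupling constant. The
functions $u_j$ belong to
$$
H^1_\theta:=\{f\in H^1_{\rm loc}(\R,\C)\,:\,f(x+L)=e^{i\theta}f(x)\}\,,
$$
where $\theta$ is the magnetic flux through the circle. By complex conjugation
it is enough to treat $0\le\theta\le\pi$. The flow of \eqref{NLS} preserves the
scalar products $\int_0^Lu_j\overline{u_k}\,dx$ and the energy
$$
\mathcal E(u):=\sum_{j=1}^n\int_0^L|\partial_xu_j|^2dx-g\int_0^L\rho_u^2\,dx\,.
$$
Pauli's principle requires the $u_j$ to be orthonormal in $L^2(0,L)$.

We ask whether the states of least energy are periodic. This is an instance of
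the crystallization problem, surveyed by Blanc and Lewin \cite{BL}. For
nonlinear Schr\"odinger energies of orthonormal functions it was raised by
Gontier, Lewin and Nazar \cite{GLN}. They work on the whole space with the
nonlinear term $\int\rho_u^p$. In one dimension they expect ground states to be
unique up to translations and, for $1<p<2$, to become periodic as $n\to\infty$.
In the cubic case $p=2$ the particles do not bind: Frank, Gontier and Lewin
\cite{FGL1} showed that on the line there is no minimizer for $n\ge2$. Thus in
the cubic case the density has to be prescribed, which is what the circle does.

\begin{definition}
A ground state is a minimizer of $\mathcal E$ among all
$u\in(H^1_\theta)^n$ whose components are orthonormal. It is called a crystal if
$\rho_u$ has minimal period $L/n$, so that each cell carries one particle.
\end{definition}

To describe the ground states we need elliptic functions. For $0\le m<1$ let
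$K=K(m)$ and $E=E(m)$ be the complete elliptic integrals with parameter $m$ (the
square of the modulus), and set
\begin{equation}\label{Lame}
\nu:=\frac{2nK}{L}\,,\qquad
V_m(x):=-2\nu^2\Big(\dn^2(\nu x\,|\,m)-\frac EK\Big)\,.
\end{equation}
The Lam\'e potential $V_m$ has mean zero. It vanishes for $m=0$ and has minimal
period $L/n$ for $m>0$. For a real $L$-periodic potential $V$, let
$\lambda_1(V)\le\lambda_2(V)\le\cdots$ be the eigenvalues of
$H_V:=-\partial_x^2+V$ with form domain $H^1_\theta$. Put
\begin{equation}\label{sigma}
c(m):=\nu^2\Big(m-2+\frac{3E}{K}\Big)\,,\qquad
\sigma(m):=\sum_{j=1}^n\frac1{c(m)-\lambda_j(V_m)}\,,
\end{equation}
and $g_c:=L/\sigma(0)$. The threshold $g_c$ is explicit, since
$c(0)=(\pi n/L)^2$ and the $\lambda_j(0)$ are the numbers
$(\theta+2\pi l)^2/L^2$, $l\in\Z$. We shall see that the denominators in
\eqref{sigma} are positive, with one exception: if $m=0$ and
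$\cos\theta=(-1)^n$, the last one vanishes. In that case $\sigma(0):=\infty$ and
$g_c:=0$.

\begin{theorem}\label{main}
Let $n\ge1$, $L>0$, $0\le\theta\le\pi$ and $g>0$. If $g>g_c$, the equation
\begin{equation}\label{gap equation}
g\,\sigma(m)=L
\end{equation}
has exactly one solution $m\in(0,1)$. If $g\le g_c$, put $m:=0$. In both cases
$\lambda_n(V_m)<\lambda_{n+1}(V_m)$, and the following holds.\\
$(i)$ The ground states are precisely the families $u(\cdot-\tau)$, where
$\tau\in\R$ and $u$ is an orthonormal basis of the space spanned by the first
$n$ eigenfunctions of $H_{V_m}$.\\
$(ii)$ The density of such a ground state is
\begin{equation}\label{density}
\frac nL+\frac{\nu^2}{g}\Big(\dn^2\big(\nu(x-\tau)\,|\,m\big)-\frac EK\Big)\,.
\end{equation}
In particular, every ground state is a crystal if $g>g_c$ and has constant
density if $g\le g_c$.
\end{theorem}

\begin{remark}
$(i)$ For periodic boundary conditions and even $n$ one has $g_c=0$, so the
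system crystallizes at every coupling.\\
$(ii)$ For $n=1$ and $\theta=0$ one finds $g_c=\pi^2/L$, and
\eqref{gap equation} becomes $g=2\nu E$. The ground state is then the dnoidal
wave $\nu g^{-1/2}\dn(\nu x\,|\,m)$. This case is known, see Gustafson, Le Coz
and Tsai \cite{GLT}.
\end{remark}

Theorem \ref{main} determines a Hartree--Fock ground state. Consider fermions
with $q\ge2$ spin states and the attractive pair interaction
$-2\kappa\,\delta(x-y)$, $\kappa>0$. A Hartree--Fock state is an operator
$0\le\Gamma\le1$ on $L^2((0,L),\C^q)$ with finite trace and finite kinetic
energy. Its energy, including the exchange term, is
$$
\mathcal E^{HF}(\Gamma):=\Tr(H_0\Gamma)
-\kappa\int_0^L\Big(\big(\tr\Gamma(x,x)\big)^2-\tr\big(\Gamma(x,x)^2\big)\Big)dx\,,
$$
where $\tr$ is the trace over spin.

\begin{theorem}\label{HF}
Let $g=(q-1)\kappa$. The minimizers of $\mathcal E^{HF}$ under the constraint
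$\Tr\Gamma=qn$ are precisely the operators $\Pi\otimes1_{\C^q}$, where $\Pi$ is
the orthogonal projection onto the span of a ground state of
Theorem \ref{main}. For $g>g_c$ they are charge density waves of minimal period
$L/n$.
\end{theorem}

On a long circle the threshold disappears and \eqref{gap equation} becomes a
classical equation.

\begin{theorem}\label{limit}
Fix $g>0$ and $\bar\rho>0$, and let $L=n/\bar\rho$. Let $m_\infty\in(0,1)$ be the
solution of
$$
\frac{K(1-m_\infty)}{K(m_\infty)}=\frac{2\pi\bar\rho}{g}\,.
$$
For $n$ large enough and any $\theta$, every ground state is a crystal, and
$m=m_\infty+O(1/n)$ uniformly in $\theta$. After translation, the densities
converge uniformly on $\R$ to a function of minimal period $1/\bar\rho$.
\end{theorem}

The last result concerns the dynamics. The perturbed data need not be
orthonormal.

\begin{theorem}\label{stability}
The set $\mathcal G$ of ground states is orbitally stable. That is, for any
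$\e>0$ there is $\delta>0$ such that a solution of \eqref{NLS} which starts
within distance $\delta$ of $\mathcal G$ in $(H^1_\theta)^n$ stays within
distance $\e$ of $\mathcal G$ for all $t\in\R$.
\end{theorem}

\noindent
Three comments place these theorems with respect to earlier results.
\begin{itemize}
\item[1.] The closest earlier work is on the Peierls--Fr\"ohlich problem for an
infinite system, where the electronic energy is an integral against the density
of states. Belokolos \cite{Be1,Be2} showed that this problem is solved by a
one-gap potential, and the limiting state of Theorem \ref{limit} is of this
type. Lattice versions were solved by Brazovskii, Dzyaloshinskii and Krichever
\cite{BDK,Kr}. Hence the appearance of $V_m$ is not new. What is new, to our
knowledge, is that $V_m$ is the unique global minimizer for every finite $n$,
where the energy is a finite sum of eigenvalues at a single value of the flux.
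\item[2.] For finite rings, exact periodicity of the ground state was proved by
Kennedy and Lieb \cite{KL} and by Lieb and Nachtergaele \cite{LN} for the
half-filled Peierls chain, where the period is two sites. Theorem \ref{main}
concerns a model with continuous translation symmetry and holds at every density.
Likewise, it is known since Overhauser \cite{Ov} that Hartree--Fock theory can
favour states which are not translation invariant. Theorem \ref{HF} identifies
the minimizer in such a situation.
\item[3.] The method uses the exponent $p=2$ and the attractive sign. It does
not decide the conjecture of \cite{GLN} for $1<p<2$, nor the repulsive
Hartree--Fock problem. States with pairing are not admitted in
Theorem \ref{HF}.
\end{itemize}

\smallskip\noindent
{\em Outline of proofs.} Completing a square turns the minimization of
$\mathcal E$ into that of
\begin{equation}\label{F}
\mathcal F(V):=\sum_{j=1}^n\lambda_j(V)+\frac1{4g}\int_0^LV^2dx
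\end{equation}
over potentials of mean zero. This functional is not convex in $V$. We regard
the eigenvalues, rather than the potential, as the unknowns. In these variables
$\mathcal F$ is affine and the constraints are concave, so that a first order
condition suffices for global minimality. The outcome is Theorem \ref{sum
inequality}, which is stated in Section \ref{section inequality} and proved in
Sections \ref{part 1} and \ref{part 2}. In Section \ref{section sigma} we solve
\eqref{gap equation} and minimize $\mathcal F$. Theorems \ref{main} to
\ref{stability} are deduced in Section \ref{proofs}.

\smallskip\noindent
{\em Related work.} Frank, Gontier and Lewin \cite{FGL2} found that Lam\'e
potentials optimize the periodic Lieb--Thirring inequality with exponent $3/2$.
For recent work on the cubic system and its fermionic ground states on the line,
see Chen, Guo, Luo and Wei \cite{CGLW}. The description of Hill discriminants by
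their critical values goes back to Marchenko and Ostrovskii \cite{MO}, and the
idea of testing a Peierls state against the opening of further gaps is used in
\cite{BDK,Kr}. Sum rules with nonnegative terms were brought to prominence in
spectral theory by Killip and Simon \cite{KS}. Theorem \ref{stability} follows
from Theorem \ref{main} by the argument of Cazenave and Lions \cite{CL}.

\smallskip\noindent
{\em Notation.} We write $\mathcal V$ for the space of real $L$-periodic
functions which are locally square integrable, with
$\|V\|^2:=\int_0^LV^2dx$, and $\mathcal V_0$ for the subspace of functions of
mean zero. The dependence of $\lambda_j$ and $\sigma$ on $\theta$ is not
indicated. The spectral parameter is $z=\omega^2$.

\section{The eigenvalue sum inequality}\label{section inequality}

We first recall what we need from the theory of Hill's equation. For
$V\in\mathcal V$, let $\Delta(z)$ be half the trace of the monodromy matrix of
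$-y''+Vy=zy$ over $[0,L]$. Facts (H1) and (H2) are classical, see
\cite{Ea,MW,Ma}.

\begin{itemize}
\item[(H1)] $\Delta$ is entire of order $1/2$, and
$\Delta(-s^2)\sim\frac12e^{Ls}$ as $s\to+\infty$. The spectrum of
$-\partial_x^2+V$ on the line is the union of consecutive bands
$B_1,B_2,\dots$, and on $B_j$ the function $\Delta$ moves strictly monotonically
from $(-1)^{j-1}$ to $(-1)^j$. The zeros of $\Delta-\cos\theta$, counted with
multiplicity, are the eigenvalues $\lambda_j(V)\in B_j$.
\item[(H2)] The zeros $c_1(V)<c_2(V)<\cdots$ of $\Delta'$ are real and simple.
If the $k$th gap, between $B_k$ and $B_{k+1}$, is open, then $c_k$ lies in its
interior. If it is closed, $c_k$ is the common endpoint of these bands. One has
\begin{equation}\label{constraint}
(-1)^k\Delta(c_k)\ge1\,,
\end{equation}
with equality if and only if the $k$th gap is closed. The numbers $\lambda_j$
and $c_k$ are continuous functions of $(V,\theta)\in\mathcal V\times[0,\pi]$.
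\item[(H3)] (Ince \cite{In}, see also \cite{FGL2}.) For $0<m<1$ the spectrum of
$-\partial_x^2-2\dn^2(x\,|\,m)$ on the line is $[m-2,-1]\cup[m-1,\infty)$. The
solutions at the three band edges are $\dn$, $\cn$ and $\sn$, in this order.
\item[(H4)] (Borg \cite{Bo}, Hochstadt \cite{Ho}.) If all gaps of
$V\in\mathcal V$ are closed, then $V$ is constant. If exactly one gap is open,
then $V$ is a nonconstant periodic solution of an equation $V''=3V^2+aV+b$. Thus
$V=C-2\mu^2\dn^2(\mu(x-\tau)\,|\,m')$ for some $C,\tau\in\R$, $\mu>0$ and
$0<m'<1$.
\end{itemize}

By (H3), for $0<m<1$ the spectrum of $V_m$ on the line is
$[e_0,e_1]\cup[e_2,\infty)$, where
\begin{equation}\label{edges}
e_0=\nu^2\Big(m-2+\frac{2E}K\Big),\qquad e_1=e_0+(1-m)\nu^2,\qquad e_2=e_0+\nu^2 .
\end{equation}
Since $\cn(\nu x\,|\,m)$ has $n$ zeros in $[0,L)$, the oscillation theorem shows
that $(e_1,e_2)$ is the $n$th gap. All other gaps are closed. The three band
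edges determine the constants $C$, $\mu$, $m'$ in (H4). Therefore
\begin{equation}\label{rigidity}
\text{if $V\in\mathcal V$ has the same $\Delta$ as $V_m$, it is a translate of $V_m$.}
\end{equation}
This also holds for $m=0$. By \eqref{edges}, $V_m$ and $V_{m'}$ are translates of
each other only if $m=m'$.

\begin{theorem}\label{sum inequality}
{\sc (Eigenvalue sum inequality.)}
Let $0\le\theta\le\pi$ and $0\le m<1$, and assume that $\sigma(m)<\infty$. Then
for any $V\in\mathcal V_0$,
\begin{equation}\label{D}
\mathcal D(V):=\sum_{j=1}^n\big(\lambda_j(V)-\lambda_j(V_m)\big)
+\frac{\sigma(m)}{4L}\big(\|V\|^2-\|V_m\|^2\big)\ge0\,.
\end{equation}
Equality holds if and only if $V$ is a translate of $V_m$.
\end{theorem}

\noindent
{\em Ideas of the proof of Theorem \ref{sum inequality}.} Up to normalization,
$\log|\Delta(c_k)-\cos\theta|$ is the maximum of $\sum_j\log|\lambda_j-z|$ over
$\lambda_k<z<\lambda_{k+1}$. Formally it is therefore a concave function of the
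sequence $(\lambda_j)$, and \eqref{constraint} bounds it from below. At $V_m$
this bound is attained for every $k\ne n$. Each such $k$ thus yields a linear
inequality for the differences $\lambda_j(V)-\lambda_j(V_m)$. A contour integral
expresses $\mathcal D(V)$ as a combination of these linear forms, and the
coefficients turn out to be positive. This is carried out in Section
\ref{part 1} for smooth $V$ and $0<\theta<\pi$. Section \ref{part 2} removes
both restrictions and treats equality.

\smallskip
As a first application we solve an extremal problem for Hill's operator.

\begin{corollary}
For any $r>0$ there is exactly one $m\in(0,1)$ with $\|V_m\|=r$. For every
$\theta$, the minimizers of $\lambda_1+\dots+\lambda_n$ on
$\{V\in\mathcal V_0:\|V\|\le r\}$ are the translates of $V_m$.
\end{corollary}
\begin{proof}
The norm $\|V_m\|$ is continuous in $m$ and vanishes at $m=0$. As $m\to1$ one has
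$K\to\infty$ and $E\to1$, so $e_0\to-\infty$ and hence $\|V_m\|\to\infty$. This
gives an $m$ with $\|V_m\|=r$. Theorem \ref{sum inequality} identifies the
minimizers, and this in turn shows that $m$ is unique.
\end{proof}

\section{Proof of the inequality. Part 1}\label{part 1}

Throughout this section and the next, $m\in[0,1)$ is fixed. Quantities with a
star refer to $V_m$, and those without a star refer to $V$. We set
$$
P:=\Delta-\cos\theta\,,\qquad
S(z):=\sum_{j=1}^n\frac1{z-\lambda_j^*}\,,\qquad
\phi(x):=x-1-\log x\,,
$$
and, whenever $P_*(c_k^*)\ne0$,
\begin{equation}\label{a and x}
a_k:=\big(S(c_k^*)-\sigma(m)\big)\frac{P_*(c_k^*)}{P_*''(c_k^*)}\,,\qquad
x_{jk}:=\frac{\lambda_j-c_k}{\lambda_j^*-c_k^*}\,.
\end{equation}
The function $\phi$ is nonnegative on $(0,\infty)$ and vanishes only at $1$. The
goal of this section is the following identity.

\begin{proposition}\label{sum rule}
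{\sc (Sum rule.)}
Let $0<\theta<\pi$ and let $V\in\mathcal V_0$ be of class $C^\infty$. For all
$k\ne n$ and $j\ge1$ one has $a_k>0$, $x_{jk}>0$ and $P(c_k)/P_*(c_k^*)\ge1$.
Moreover,
\begin{equation}\label{rule}
\mathcal D(V)=\sum_{k\ne n}a_k\Big(\log\frac{P(c_k)}{P_*(c_k^*)}
+\sum_{j\ge1}\phi(x_{jk})\Big)\,.
\end{equation}
\end{proposition}

We prepare the proof with five lemmas. The first is the standard high energy
expansion, through which $\|V\|^2$ enters.

\begin{lemma}\label{asymptotics}
Let $V\in\mathcal V_0$ be smooth. As $|\omega|\to\infty$ in $\C$,
\begin{align}
\Delta(\omega^2)&=\cos L\omega+\frac{\|V\|^2}{8\omega^3}\sin L\omega
+O\big(|\omega|^{-4}e^{L|\im\omega|}\big)\,,\label{as1}\\
\Delta'(\omega^2)&=-\frac L{2\omega}\Big(\sin L\omega
+O\big(|\omega|^{-3}e^{L|\im\omega|}\big)\Big)\,.\label{as2}
\end{align}
If $0<\theta<\pi$, then $\lambda_j(V)=\lambda_j(0)+O(j^{-2})$.
\end{lemma}
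\begin{proof}
Let $p:=\omega-V/(2\omega)+(V''-V^2)/(8\omega^3)$. For large $|\omega|$, the
functions $p^{-1/2}\exp(\pm i\int_0^xp)$ are independent solutions of
$y''+Qy=0$, where
$$
Q=p^2+\frac{p''}{2p}-\frac{3p'^2}{4p^2}=\omega^2-V+O(|\omega|^{-4})\,.
$$
Since $p$ is periodic, half the trace of the monodromy matrix of this equation is
$$
\cos\int_0^Lp\,dx=\cos\Big(L\omega-\frac{\|V\|^2}{8\omega^3}\Big)\,.
$$
By variation of constants, it differs from $\Delta(\omega^2)$ by
$O(|\omega|^{-5}e^{L|\im\omega|})$. This proves \eqref{as1}, and Cauchy's
estimate in $\omega$ gives \eqref{as2}.

By the min-max principle, $\lambda_j(V)=\lambda_j(0)+O(1)$. Hence
$\omega_j:=\lambda_j(V)^{1/2}$ and $\omega_j^0:=\lambda_j(0)^{1/2}$ differ by
$O(1/j)$. By \eqref{as1}, $\cos L\omega_j-\cos L\omega_j^0=O(j^{-3})$. Since
$|\sin L\omega_j^0|=\sin\theta>0$, it follows that
$\omega_j-\omega_j^0=O(j^{-3})$.
\end{proof}

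\begin{lemma}\label{one gap}
One has $c_n^*=c(m)$, and hence $\sigma(m)=S(c_n^*)$. For $0<m<1$,
\begin{equation}\label{quasi}
\frac{\Delta_*'(z)^2}{1-\Delta_*(z)^2}
=\frac{L^2\,(z-c(m))^2}{4(z-e_0)(z-e_1)(z-e_2)}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $m=0$ we have $\Delta_*=\cos L\omega$ and $c_n^*=(\pi n/L)^2=c(0)$. Let
$m>0$. The function $1-\Delta_*^2$ has simple zeros at $e_0,e_1,e_2$, double
zeros at the $c_k^*$ with $k\ne n$, and no others. By Hadamard's theorem the left
side of \eqref{quasi} is a constant multiple of
$(z-c_n^*)^2/\prod_i(z-e_i)$. By Lemma \ref{asymptotics} it equals
$\frac{L^2}{4z}(1+O(|z|^{-3/2}))$ as $z\to-\infty$. So the constant is $L^2/4$,
and $2c_n^*=e_0+e_1+e_2$. By \eqref{edges} this sum is $2c(m)$.
\end{proof}

In particular $\lambda_n^*\le e_1<c(m)$ for $m>0$ and every $\theta$. For $m=0$
one has $\lambda_n^*<c(0)$ unless $\cos\theta=(-1)^n$. This justifies what was
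said about the denominators in \eqref{sigma}.

For the rest of this section we work under the hypotheses of Proposition
\ref{sum rule}. By (H1) and (H2),
\begin{equation}\label{interlace}
\lambda_1<c_1<\lambda_2<c_2<\cdots\,.
\end{equation}
Hadamard's theorem gives, for $P(w)\ne0$,
\begin{equation}\label{Hadamard}
\frac{P(z)}{P(w)}=\prod_{j\ge1}\frac{\lambda_j-z}{\lambda_j-w}\,,\qquad
\frac{P'(z)}{P(z)}=\sum_{j\ge1}\frac1{z-\lambda_j}\,.
\end{equation}
The same relations hold with stars. Evaluating the second formula and its
derivative at a critical point, we get
\begin{equation}\label{critical}
\sum_{j\ge1}\frac1{\lambda_j^*-c_k^*}=0\,,\qquad
\frac{P_*''(c_k^*)}{P_*(c_k^*)}=-\sum_{j\ge1}\frac1{(\lambda_j^*-c_k^*)^2}<0\,.
\end{equation}
The next lemma is the reason why the $n$th gap, and no other, opens.

\begin{lemma}\label{signs}
For any $k\ne n$ one has $S(c_k^*)<S(c_n^*)$. Consequently $a_k>0$.
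\end{lemma}
\begin{proof}
The function $S$ is strictly decreasing on $(\lambda_n^*,\infty)$, which settles
the case $k>n$. By the first identity in \eqref{critical}, $S$ agrees at every
critical point with
$$
z\mapsto\sum_{j>n}\frac1{\lambda_j^*-z}\,.
$$
This function is strictly increasing on $(-\infty,\lambda_{n+1}^*)$, which
settles the case $k<n$. The sign of $a_k$ follows from Lemma \ref{one gap} and
\eqref{critical}.
\end{proof}

Let $d_j:=\lambda_j-\lambda_j^*$. By Lemma \ref{asymptotics}, $d_j=O(j^{-2})$, so
$$
R(z):=\sum_{j\ge1}\frac{d_j}{\lambda_j^*-z}
$$
is meromorphic on $\C$. Furthermore
\begin{equation}\label{ratio}
\frac{P(z)}{P_*(z)}=\prod_{j\ge1}\frac{\lambda_j-z}{\lambda_j^*-z}
=\prod_{j\ge1}\Big(1+\frac{d_j}{\lambda_j^*-z}\Big)\,.
\end{equation}
Indeed, by \eqref{Hadamard} the two sides are proportional, and both tend to $1$
as $z\to-\infty$. The values $R(c_k^*)$ are the linear forms mentioned in Section
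\ref{section inequality}.

\begin{lemma}\label{tangent}
For any $k\ne n$ one has $x_{jk}>0$ for all $j$, $P(c_k)/P_*(c_k^*)\ge1$, and
$$
R(c_k^*)=\log\frac{P(c_k)}{P_*(c_k^*)}+\sum_{j\ge1}\phi(x_{jk})\ge0\,.
$$
\end{lemma}
\begin{proof}
By \eqref{interlace}, the numerator and the denominator of $x_{jk}$ are both
negative for $j\le k$ and both positive for $j>k$. The $k$th gap of $V_m$ is
closed, so by \eqref{constraint},
$$
(-1)^kP(c_k)\ge1-(-1)^k\cos\theta=(-1)^kP_*(c_k^*)>0\,.
$$
Choose $w\notin\R$. Then \eqref{Hadamard} and \eqref{ratio} give
$$
\frac{P(c_k)}{P_*(c_k^*)}
=\frac{P(c_k)}{P(w)}\,\frac{P(w)}{P_*(w)}\,\frac{P_*(w)}{P_*(c_k^*)}
=\prod_{j\ge1}x_{jk}\,.
$$
On the other hand, by \eqref{critical},
$$
\sum_{j\ge1}(x_{jk}-1)
=\sum_{j\ge1}\frac{d_j-(c_k-c_k^*)}{\lambda_j^*-c_k^*}=R(c_k^*)\,.
$$
The series and products converge absolutely, since $\lambda_j^*$ grows like
$j^2$. It remains to sum the identities $x_{jk}-1=\log x_{jk}+\phi(x_{jk})$.
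\end{proof}

\begin{lemma}\label{circles}
Let $\mathcal C_l$ be the circle $|z|=r_l^2$, where $r_l:=(2\pi l+\theta/2)/L$.
As the integer $l$ tends to infinity, uniformly on $\mathcal C_l$,
$$
R(z)\,\frac{P_*(z)}{P_*'(z)}=-\frac{\|V\|^2-\|V_m\|^2}{4Lz}+O(l^{-3})\,.
$$
\end{lemma}
\begin{proof}
Below, $b>0$ denotes constants which do not depend on $l$ or $j$. If
$|\omega|=r_l$, the distance from $L\omega$ to $\pi\Z$ and to $\pm\theta+2\pi\Z$
is at least $\theta/2$. Hence $|\sin L\omega|$ and $|\cos L\omega-\cos\theta|$
are at least $b\,e^{L|\im\omega|}$. In particular
$$
h(\omega):=\frac{\sin L\omega}{\cos L\omega-\cos\theta}
$$
and its reciprocal are bounded on these circles. By Lemma \ref{asymptotics},
\begin{align}
\frac{P(z)}{P_*(z)}&=1+\frac{\|V\|^2-\|V_m\|^2}{8\omega^3}\,h(\omega)+O(l^{-4})\,,
\label{c1}\\
\frac{P_*(z)}{P_*'(z)}&=-\frac{2\omega}{L\,h(\omega)}\big(1+O(l^{-3})\big)\,.
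\label{c2}
\end{align}
Next, $L\lambda_j(0)^{1/2}$ belongs to $[(j-1)\pi,j\pi]$ and to
$\pm\theta+2\pi\Z$, while $\lambda_j^*-\lambda_j(0)$ is bounded. So for large $l$,
all $z\in\mathcal C_l$ and all $j\ge1$,
$$
|\lambda_j^*-z|\ge b\,(l+j)(1+|2l-j|)\,.
$$
Since $d_j=O(j^{-2})$, it follows that
$\sum_j|d_j|/|\lambda_j^*-z|=O(l^{-2})$. Indeed, the terms with $j\le l$
contribute $O(l^{-2})$ and the others $O(l^{-3}\log l)$. Expanding the product
\eqref{ratio}, we obtain
$$
\frac{P(z)}{P_*(z)}=1+R(z)+O(l^{-4})\,.
$$
Compare this with \eqref{c1} and multiply by \eqref{c2}.
\end{proof}

\noindent
{\em Proof of Proposition \ref{sum rule}.} The assertions on signs are contained
in Lemmas \ref{signs} and \ref{tangent}. Consider the meromorphic function
$$
\Psi(z):=\big(S(z)-\sigma(m)\big)\frac{P_*(z)}{P_*'(z)}\,.
$$
At each $\lambda_j^*$, the quotient $P_*/P_*'$ has a simple zero with derivative
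$1$. So $\Psi$ is holomorphic there, with $\Psi(\lambda_j^*)=1$ for $j\le n$ and
$\Psi(\lambda_j^*)=0$ for $j>n$. At $c_k^*$, $k\ne n$, it has a simple pole with
residue $a_k$. At $c_n^*$ it is holomorphic, by Lemma \ref{one gap}. The residue
of $R$ at $\lambda_j^*$ is $-d_j$. Hence for large $l$,
$$
\frac1{2\pi i}\oint_{\mathcal C_l}R\,\Psi\,dz
=-\sum_{j=1}^nd_j+\sum_{k\ne n,\ c_k^*<r_l^2}a_kR(c_k^*)\,.
$$
On $\mathcal C_l$ one has $S=O(l^{-2})$, and the length of $\mathcal C_l$ is
$O(l^2)$. By Lemma \ref{circles}, the left side tends to
$\frac{\sigma(m)}{4L}(\|V\|^2-\|V_m\|^2)$. Therefore
$\mathcal D(V)=\sum_{k\ne n}a_kR(c_k^*)$, a series with nonnegative terms. Lemma
\ref{tangent} turns this into \eqref{rule}. \hfill$\square$

\section{Proof of the inequality. Part 2}\label{part 2}

For $\theta=0$ and $\theta=\pi$ eigenvalues may be double, and some terms of
\eqref{rule} lose their meaning. We keep only terms which survive. They suffice
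to identify the case of equality.

\begin{proposition}\label{remainder}
Let $0\le\theta\le\pi$ and assume that $\sigma(m)<\infty$. Fix $k>n$ with
$(-1)^k\ne\cos\theta$. Then $a_k>0$, and for any $V\in\mathcal V_0$ and $j\ge1$,
$$
x_{jk}>0\,,\qquad\mathcal D(V)\ge a_k\,\phi(x_{jk})\,.
$$
\end{proposition}
\begin{proof}
By \eqref{constraint} and the choice of $k$, neither $P(c_k)$ nor $P_*(c_k^*)$
vanishes. Hence $\lambda_k<c_k<\lambda_{k+1}$ and
$\lambda_k^*<c_k^*<\lambda_{k+1}^*$, so $x_{jk}$ is well defined and positive.
Formula \eqref{critical} remains valid for this $k$. Since
$\lambda_n^*<c_n^*<c_k^*$, we have $S(c_k^*)<\sigma(m)$. Thus $a_k>0$.

Choose smooth potentials $V^{(i)}\in\mathcal V_0$ which converge to $V$ in $L^2$,
and numbers $\theta^{(i)}\in(0,\pi)$ which converge to $\theta$. By Proposition
\ref{sum rule}, the asserted inequality holds for $(V^{(i)},\theta^{(i)})$. Each
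side involves only finitely many eigenvalues and critical points, and no
denominator vanishes at $(V,\theta)$. By the continuity stated in (H2), we may
pass to the limit.
\end{proof}

\noindent
{\em Proof of Theorem \ref{sum inequality}.} Proposition \ref{remainder} gives
$\mathcal D\ge0$, and $\mathcal D$ vanishes at the translates of $V_m$.
Conversely, suppose that $\mathcal D(V)=0$. Then $x_{jk}=1$ for all $j$. With
$t:=c_k-c_k^*$ this means that
$$
\lambda_j(V-t)=\lambda_j(V_m)\,,\qquad j\ge1\,.
$$
By (H1), the functions $\Delta-\cos\theta$ of $V-t$ and of $V_m$ have order
$1/2$, the same zeros, and the same asymptotics at $-\infty$. Hence they
coincide. By \eqref{rigidity}, $V-t$ is a translate of $V_m$. Both $V$ and $V_m$
have mean zero, so $t=0$. \hfill$\square$

\section{The map $\sigma$ and the functional $\mathcal F$}\label{section sigma}

We now vary $m$ in order to match the coefficient $\sigma(m)/4L$ in \eqref{D}
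with the coefficient $1/4g$ in \eqref{F}.

\subsection{The map $\sigma$ on a fixed circle}

\begin{lemma}\label{monotone}
The map $\sigma$ is a decreasing homeomorphism from $(0,1)$ onto
$(0,\sigma(0))$.
\end{lemma}
\begin{proof}
By (H2), $\sigma$ is positive and continuous on $(0,1)$, and it tends to
$\sigma(0)\in(0,\infty]$ as $m\to0$. Suppose that $\sigma(m)=\sigma(m')$. By
Theorem \ref{sum inequality}, $V_m$ and $V_{m'}$ then minimize the same
functional and are translates of each other. So $m=m'$, and $\sigma$ is
injective. Finally $\sigma(m)\le n/(c(m)-e_1)$, and as $m\to1$,
$$
c(m)-e_1=\frac{4n^2}{L^2}\,K\big(E-(1-m)K\big)\to\infty\,.
$$
Hence $\sigma(m)\to0$, and the lemma follows.
\end{proof}

\begin{proposition}\label{min F}
If $g>g_c$, equation \eqref{gap equation} has exactly one solution in $(0,1)$.
For any $g>0$, with $m$ as in Theorem \ref{main}, one has
$\lambda_n(V_m)<\lambda_{n+1}(V_m)$, and the minimizers of $\mathcal F$ on
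$\mathcal V_0$ are the translates of $V_m$.
\end{proposition}
\begin{proof}
Let $g>g_c$. Then $0<L/g<\sigma(0)$, and Lemma \ref{monotone} provides $m$. One
has $\mathcal F(V)-\mathcal F(V_m)=\mathcal D(V)$ and
$\lambda_n(V_m)\le e_1<e_2\le\lambda_{n+1}(V_m)$.

Let $g\le g_c$. Then $g_c>0$, so $\cos\theta\ne(-1)^n$ and
$\lambda_n(0)<\lambda_{n+1}(0)$. Since $1/4g\ge\sigma(0)/4L$, one has
$\mathcal F(V)-\mathcal F(0)\ge\mathcal D(V)$, with $m=0$. In both cases Theorem
\ref{sum inequality} gives the conclusion.
\end{proof}

\subsection{The map $\sigma$ on long circles}

Let $L=n/\bar\rho$. Then $\nu=2\bar\rho K$, and $V_m$, $c(m)$ and $e_0,e_1,e_2$ do
not depend on $n$.

\begin{lemma}\label{Riemann}
For $0<m<1$ and $0\le\theta\le\pi$,
$$
\Big|\frac{\sigma(m)}L-s(m)\Big|\le\frac1{L\,(c(m)-e_1)}\,,\qquad
s(m):=\frac{K(1-m)}{2\pi\bar\rho\,K(m)}\,.
$$
\end{lemma}
\begin{proof}
The interval $[e_0,e_1]$ is the union of the bands $B_1,\dots,B_n$ of $V_m$. By
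(H1) and \eqref{quasi}, the measure
$$
dN:=\frac{|\Delta_*'(z)|\,dz}{\pi L\sqrt{1-\Delta_*(z)^2}}
=\frac{(c(m)-z)\,dz}{2\pi\sqrt{(z-e_0)(e_1-z)(e_2-z)}}
$$
gives mass $1/L$ to each of them, and $\lambda_j(V_m)\in B_j$. So $\sigma(m)/L$ is
a Riemann sum for the integral of the positive increasing function
$(c(m)-z)^{-1}$ against $dN$. The error is at most $1/L$ times the maximum of this
function. The integral equals
$$
\frac1{2\pi}\int_{e_0}^{e_1}\frac{dz}{\sqrt{(z-e_0)(e_1-z)(e_2-z)}}
=\frac{K(1-m)}{\pi\nu}=s(m)\,,
$$
by \eqref{edges} and the substitution $z=e_0+(e_1-e_0)\sin^2\varphi$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\noindent
{\em Proof of Theorem \ref{main}.} The assertions preceding $(i)$ are contained in
Proposition \ref{min F}. With a view to Theorem \ref{HF}, we minimize over a
larger class. Let $\mathcal K$ be the set of operators $0\le\gamma\le1$ on
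$L^2(0,L)$ with $\Tr\gamma=n$ and $\Tr(H_0\gamma)<\infty$. The density
$\rho_\gamma(x)=\gamma(x,x)$ of such an operator is bounded, by Sobolev's
inequality. Put
$$
\mathcal E(\gamma):=\Tr(H_0\gamma)-g\int_0^L\rho_\gamma^2\,dx\,,\qquad
W_\gamma:=-2g\Big(\rho_\gamma-\frac nL\Big)\in\mathcal V_0\,.
$$
If $\gamma$ is the projection onto the span of an orthonormal family $u$, then
$\mathcal E(\gamma)=\mathcal E(u)$. Expanding the square shows that for any
$V\in\mathcal V_0$,
\begin{equation}\label{square}
\mathcal E(\gamma)+\frac{gn^2}L
=\Tr(H_V\gamma)+\frac{\|V\|^2}{4g}-\frac{\|V-W_\gamma\|^2}{4g}\,.
\end{equation}
By Ky Fan's principle, $\Tr(H_V\gamma)\ge\sum_{j\le n}\lambda_j(V)$. If
$\lambda_n(V)<\lambda_{n+1}(V)$, equality holds only when $\gamma$ is the
projection $\Pi_V$ onto the first $n$ eigenfunctions. Taking $V=W_\gamma$ in
\eqref{square} and using Proposition \ref{min F}, we find
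\begin{equation}\label{chain}
\mathcal E(\gamma)+\frac{gn^2}L\ge\mathcal F(W_\gamma)\ge\mathcal F(V_m)\,,
\qquad\gamma\in\mathcal K\,.
\end{equation}

Now let $V$ be a translate of $V_m$ and let $\gamma=\Pi_V$. The right side of
\eqref{square} is then $\mathcal F(V_m)-\|V-W_\gamma\|^2/4g$. Comparison with
\eqref{chain} shows that $\gamma$ is a minimizer and that $W_\gamma=V$. The latter
identity is \eqref{density}.

Conversely, let $\gamma$ be any minimizer in $\mathcal K$. Both inequalities in
\eqref{chain} are then equalities. The second forces $W_\gamma$ to be a translate
of $V_m$, and the first then forces $\gamma=\Pi_{W_\gamma}$. So the minimizers in
$\mathcal K$ are exactly the projections $\Pi_{V_m(\cdot-\tau)}$, $\tau\in\R$.
This proves $(i)$ and $(ii)$. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem \ref{HF}.} Let $\Tr\Gamma=qn$, and let $\gamma$ be $1/q$ times
the partial trace of $\Gamma$ over spin. Then $\gamma\in\mathcal K$ and
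$\tr\Gamma(x,x)=q\rho_\gamma(x)$. By the Cauchy--Schwarz inequality,
$\tr(\Gamma(x,x)^2)\ge q\rho_\gamma(x)^2$. Therefore
$$
\mathcal E^{HF}(\Gamma)\ge q\Tr(H_0\gamma)-\kappa\,q(q-1)\int_0^L\rho_\gamma^2\,dx
=q\,\mathcal E(\gamma)\,,
$$
with equality if $\Gamma=\gamma\otimes1$. So the operators in the statement are
minimizers. Conversely, let $\Gamma$ be a minimizer. Then $\gamma$ minimizes
$\mathcal E$ on $\mathcal K$, and by the previous proof it is the projection $\Pi$
onto the span of a ground state. Since
$$
\Tr\big(((1-\Pi)\otimes1)\,\Gamma\big)=q\Tr\big((1-\Pi)\gamma\big)=0
$$
and $0\le\Gamma\le1$, we have $\Gamma\le\Pi\otimes1$. The two operators have the
same trace, so they are equal. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem \ref{limit}.} The function $K$ has positive derivative on
$(0,1)$, equals $\pi/2$ at $0$, and tends to infinity at $1$. So the function $s$
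of Lemma \ref{Riemann} has negative derivative and maps $(0,1)$ onto
$(0,\infty)$, and $m_\infty$ is the unique solution of $s(m)=1/g$. Fix
$0<m_-<m_\infty<m_+<1$. By Lemma \ref{Riemann}, for large $n$ and all $\theta$,
$$
\sigma(m_-)>L/g>\sigma(m_+)\,.
$$
By Lemma \ref{monotone}, $g>g_c$ and the solution $m$ of \eqref{gap equation} lies
in $(m_-,m_+)$. Applied at this $m$, Lemma \ref{Riemann} gives
$s(m)-s(m_\infty)=O(1/n)$. Hence $m=m_\infty+O(1/n)$. The densities
$\bar\rho-V_m/2g$ all have period $1/\bar\rho$ and depend smoothly on $(x,m)$, so
they converge uniformly to $\bar\rho-V_{m_\infty}/2g$. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem \ref{stability}.} The nonlinearity in \eqref{NLS} is locally
Lipschitz on $(H^1_\theta)^n$. So the equation is locally well-posed in this
space, and the usual regularization argument shows that the energy and the Gram
matrix are conserved. With $M:=\int_0^L\rho_u\,dx$, one has
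\begin{equation}\label{GN}
\int_0^L\rho_u^2\,dx\le M\sup\rho_u
\le M\Big(\frac ML+2M^{1/2}\|\partial_xu\|_{L^2}\Big)\,.
\end{equation}
Hence $M$ and $\mathcal E$ control the $H^1$ norm, and all solutions are global.

Suppose that the theorem fails. Then there are $\e>0$, solutions $u^{(k)}$ and
times $t_k$ such that the distance from $u^{(k)}(0)$ to $\mathcal G$ tends to
zero, while $v^{(k)}:=u^{(k)}(t_k)$ has distance at least $\e$ from $\mathcal G$.
By conservation, the Gram matrix of $v^{(k)}$ tends to the identity and
$\mathcal E(v^{(k)})$ tends to the ground state energy. By \eqref{GN} the sequence
is bounded in $H^1$. A subsequence converges to some $v$, weakly in $H^1$ and
uniformly. The family $v$ is orthonormal, and
$\mathcal E(v)\le\lim\mathcal E(v^{(k)})$. So $v\in\mathcal G$ and equality holds.
Thus $\|\partial_xv^{(k)}\|_{L^2}\to\|\partial_xv\|_{L^2}$, and the convergence is
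strong in $H^1$. This contradicts the choice of $v^{(k)}$. \hfill$\square$

\end{document}
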